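# The Szegő class on one or several circular arcs: a necessary and sufficient condition on the reflection coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golinskii, Nevai and Van Assche proved that ∑ log n |Φₙ(0) − a| < ∞ implies Szegő's condition on an arc. We characterize the Szegő class of the arc in terms of the reflection coefficients, and do the same for every finite union of arcs. Along the way we prove the Killip–Simon theorem for every finite union of arcs.

## 1. Introduction

Let $d\mu=w\,dm+d\mu_s$ be a probability measure with infinite support on the unit circle $\mathbb T$, where $m$ is normalized arc length. Let $\Phi_n$ be its monic orthogonal polynomials. Put $\alpha_n=-\overline{\Phi_{n+1}(0)}$ and $\rho_n=(1-|\alpha_n|^2)^{1/2}$.

Let $E\ne\mathbb T$ be a union of $\ell\ge1$ disjoint nondegenerate closed arcs. Let $\partial E$ be its set of endpoints and $d(z)=\operatorname{dist}(z,\partial E)$. The components of $G=\mathbb T\setminus E$ are the *gaps*. The *Szegő class* $\mathrm{Sz}(E)$ is defined by the Szegő and Blaschke conditions

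$$\text{(Sz)}\quad\int_E d^{-1/2}\log w\,dm>-\infty,\qquad\qquad\text{(Bl)}\quad\sum_{z\in\operatorname{supp}\mu\setminus E}d(z)^{1/2}<\infty .$$

### Previous results

For $0<a<1$ let $E_a=\{e^{i\theta}:\theta_a\le\theta\le2\pi-\theta_a\}$, where $\theta_a=2\arcsin a$.

* Golinskii, Nevai and Van Assche [GNV, Theorem 12] proved (Sz) on $E_a$ when $\sum\log n\,|\alpha_n-\beta|<\infty$ and $|\beta|=a$.
* Damanik, Killip and Simon [DKS, §15], building on [KS], removed the logarithm and allowed periodic backgrounds. Frank and Simon [FS] treated summable perturbations of finite gap Jacobi matrices.
* For Jacobi matrices on $[-2,2]$, Damanik, Hundertmark and Simon [DHS] showed that perturbations in the space $\mathcal D$ below are sufficient for the Szegő class. Their converse gives only square summability.
* Sum rules relate (Sz), (Bl) and the size of the leading coefficients [KS, SZ, CSZ, AZ]. They derive one of the two spectral conditions when the other is assumed.
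* The Killip–Simon theorem characterizes a larger class of measures. It was proved for generic periodic coefficients on the circle in [DKS], and for finite gap Jacobi matrices by Yuditskii [Y].

### New results

Write $(\Delta b)_n=b_{n+1}-b_n$ and let
$$\mathcal D=\ell^1+\Delta\ell^2\qquad\text{(real sequences)}.$$
Arguments of complex numbers are taken in $(-\pi,\pi]$, with $\arg0=0$, unless a branch is specified.

**Theorem 1.** (a) *$\mu\in\mathrm{Sz}(E_a)$ if and only if*
$$\big(|\alpha_n|-a\big)_n\in\mathcal D\qquad\text{and}\qquad\big(\arg(\alpha_{n+1}\overline{\alpha_n})\big)_n\in\mathcal D .$$

(b) *Let $|\beta|=a$. Suppose, as in [GNV, §5], that $\sum|\alpha_n-\beta|^2<\infty$ and that $\sum(\alpha_n-\beta)$ converges. Then* (Sz) *holds on $E_a$ if and only if $\big(\operatorname{Re}\bar\beta(\alpha_n-\beta)\big)_n\in\mathcal D$.*

For example, $\alpha_n=(a+(-1)^nn^{-\gamma})e^{i\phi_n}$ (for large $n$) gives a measure in $\mathrm{Sz}(E_a)$ whenever $\gamma>1/2$ and $\phi\in\ell^2$ is real. On the other hand, (Sz) fails for $\alpha_n=a+n^{-1}\sin n^{1/4}$, because $\sum_{n<N}V_n\sin n^{1/4}$ is bounded for every $V\in\mathcal D$. Rotated arcs are covered by rotating $\mu$, as in [GNV].

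For general $E$ we need the isospectral torus. For a Laurent polynomial $P$ put $P^*(z)=z^\ell\overline{P(1/\bar z)}$. Let $R$ be a polynomial of degree $2\ell$ with zero set $\partial E$, normalized so that
$$r(\theta)=z^{-\ell}R(z),\qquad z=e^{i\theta},$$
is positive inside $E$ and negative on $G$. Fix a branch of $\sqrt R$ in the closed unit disk. If $P=P^*$, then $P/\sqrt R$ is real on $E$ and imaginary on $G$.

Let $\mathcal L$ be the real vector space of pairs of polynomials $x=(A,B)$ with $A=A^*$ and $\deg B<\ell$. Define
$$\mathcal T=\{x\in\mathcal L:\ A^2-BB^*=R,\ \ A/\sqrt R>0\text{ inside }E\},\qquad f_x=\frac{B}{A+\sqrt R}.$$
By Lemma 5, $f_x$ is a Schur function. Let $\beta_0(x),\beta_1(x),\dots$ be its Schur parameters. This is the usual isospectral torus (see [PY, CEV]) in polynomial coordinates. We use only the definition just given.

A sequence $(x_n)$ in $\mathcal T$ *shadows* $\alpha$ if
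$$\sum_n|\alpha_{n+k}-\beta_k(x_n)|^2<\infty\quad\text{for every }k\ge0 .$$
For $e\in\partial E$ we then put
$$v_n(e)=|A_{x_n}(e)|\ \operatorname{Im}\left(\overline{f_{x_n}(e)}\ \frac{\alpha_n+ef_{x_{n+1}}(e)}{1+\overline{\alpha_n}\,ef_{x_{n+1}}(e)}\right).$$

**Theorem 2.** *$\mu\in\mathrm{Sz}(E)$ if and only if some sequence in $\mathcal T$ shadows $\alpha$ and $v(e)\in\mathcal D$ for every $e\in\partial E$. The second condition does not depend on the shadowing sequence.*

**Theorem 3.** *Some sequence in $\mathcal T$ shadows $\alpha$ if and only if*
$$\int_Ed^{1/2}\log w\,dm>-\infty\qquad\text{and}\qquad\sum_{z\in\operatorname{supp}\mu\setminus E}d(z)^{3/2}<\infty .\tag{1}$$

**Corollary 4.** *If $x\in\mathcal T$ and $\sum|\alpha_n-\beta_n(x)|<\infty$, then $\mu\in\mathrm{Sz}(E)$.*

To my knowledge, the characterization in Theorems 1 and 2 is new already for one arc. Theorem 3 and Corollary 4 remove the periodicity assumption, and for Theorem 3 the genericity assumption, from the circle results of [DKS].

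Theorem 12 of [GNV] also gives absolute continuity and pointwise bounds on $w$. These conclusions cannot hold throughout $\mathrm{Sz}(E)$, and we do not pursue them.

We use standard facts on Schur functions and equilibrium measures [Si], discrete Sturm oscillation theory [T, Ch. 4], and the Hundertmark–Simon inequality stated in Lemma 9. The use of step-by-step sum rules with semicontinuity follows [KS, SZ]. Lemma 9(a) is the argument of [DHS], and Lemma 9(b) adapts a localization idea of Damanik and Remling [DR].

## 2. The torus

A matrix $\sigma$ acts by $\sigma[f]=(\sigma_{11}f+\sigma_{12})/j_\sigma(f)$, where $j_\sigma(f)=\sigma_{21}f+\sigma_{22}$. Put
$$\sigma_\alpha=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}1&\alpha\\ \bar\alpha&1\end{pmatrix},\qquad T(\alpha)=\sigma_\alpha\begin{pmatrix}z&0\\0&1\end{pmatrix},\qquad X_x=\begin{pmatrix}A&-B\\B^*&-A\end{pmatrix},$$
and $T_n=T(\alpha_n)$. The Schur function $f=f_0$ of $\mu$ and its iterates satisfy $f_n=T_n[f_{n+1}]$.

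On $\mathbb T$, the shape of $X_x$ means exactly that $iz^{-\ell/2}X_x\in su(1,1)$. It is therefore preserved by conjugation with $\sigma_\alpha$ and $T(\alpha)$. For $x\in\mathcal T$,
$$X_x^2=R\,I,\qquad X_x(f_x,1)^T=-\sqrt R\,(f_x,1)^T .$$

**Lemma 5.**

(a) *$\mathcal T$ is compact, and $|A+\sqrt R|\ge c>0$ in the closed disk, uniformly on $\mathcal T$. Moreover $|f_x|=1$ on $\overline G$, and*
$$1-|f_x|^2=\frac{2\sqrt R}{A+\sqrt R}\quad\text{on }E.\tag{2}$$

(b) *There is a Lipschitz map $S:\mathcal T\to\mathcal T$ with $\beta_k(Sx)=\beta_{k+1}(x)$ and $X_xT(\beta_0(x))=T(\beta_0(x))X_{Sx}$.*

(c) *There are $K$ and $C$ such that $|x-y|\le C\max_{k<K}|\beta_k(x)-\beta_k(y)|$ on $\mathcal T$.*

(d) *In a neighborhood of $\mathcal T$ in $\mathcal L$, $\operatorname{dist}((A,B),\mathcal T)\le C\|A^2-BB^*-R\|$.*

*Proof.* (a) The function $A/\sqrt R\in H^1$ has nonnegative real part on $\mathbb T$, hence in the disk. Since $B^*(0)=0$, it equals $1$ at the origin. This bounds $A$. The identity $|B|^2=|A|^2-r$ on $\mathbb T$ then bounds $B$.

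The same identity gives $|A/\sqrt R|\ge1$ on $E$. So the sign condition defining $\mathcal T$ is both open and closed in $\{A^2-BB^*=R\}$, and $\mathcal T$ is compact.

The polynomials $A$ and $B$ have no common zero on $\mathbb T$, since it would be a double zero of $R$. In particular $A\neq0$ on $\partial E$. The lower bound now follows from $|A+\sqrt R|^2\ge|A|^2+|R|$ and compactness. On $G$ we have $|A+\sqrt R|^2=|A|^2-r=|B|^2$. On $E$ we have $|f_x|^2=(\lambda-1)/(\lambda+1)$ with $\lambda=A/\sqrt R$, which is (2).

(b) Let $\beta=f_x(0)$ and write $f_x=T(\beta)[F]$. The matrix $\sigma_\beta^{-1}X_x\sigma_\beta$ has the shape of $X_x$, with polynomial entries $A_1,B_1$ of degree at most $\ell$. Its eigenvector for $-\sqrt R$ is $(zF,1)^T$, so $B_1=zF(A_1+\sqrt R)$ vanishes at $0$.

Put $Sx=(A_1,B_1/z)\in\mathcal L$. Then $X_{Sx}=T(\beta)^{-1}X_xT(\beta)$. Inside $E$ we have $(\lambda-1)/(\lambda+1)=|F|^2<1$ for $\lambda=A_1/\sqrt R$, so $\lambda>0$ and $Sx\in\mathcal T$. The map is Lipschitz because $\sup_{\mathcal T}|\beta_0|<1$.

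(c) The function $f_x$ is not rational. Hence $Y\mapsto Y(f_x,1)^T$ is injective on matrix polynomials of degree at most $\ell$. By finite dimensionality and compactness, there is $K$ such that the first $K$ Taylor coefficients of $Y(f_x,1)^T$ control $\|Y\|$, uniformly in $x$. Apply this to
$$(X_y-X_x)(f_x,1)^T=(X_y+\sqrt R)(f_x-f_y,0)^T .$$
The first $K$ Taylor coefficients of a Schur function are polynomials in its first $K$ Schur parameters and their conjugates. This gives (c).

(d) It suffices to show that $(A,B)\mapsto A^2-BB^*$ is a submersion at points of $\mathcal T$. The target is the space of polynomials $Q$ for which $z^{-\ell}Q$ is real on $\mathbb T$.

The polynomial $A=A^*$ has no zeros in the open disk, so it has degree $\ell$ and all its zeros lie on $\mathbb T$. Thus $A$ and $B^*$ are coprime, and $Q=2AU-B^*V$ with $\deg U\le\ell$ and $\deg V<\ell$. Reflection gives $Q=2AU^*-BV^*$. So the differential maps $\big((U+U^*)/2,\,V/2\big)$ to $Q$. ∎

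If $(x_n)$ shadows $\alpha$, then $\sup|\alpha_n|<1$, and (b), (c) give
$$\varepsilon_n:=|\alpha_n-\beta_0(x_n)|+|x_{n+1}-Sx_n|\in\ell^2,\qquad T_nX_{x_{n+1}}T_n^{-1}=X_{x_n}+O(\varepsilon_n).\tag{3}$$
The last relation holds coefficientwise, between Laurent polynomials of bounded degree. In particular $T_n[f_{x_{n+1}}]=f_{x_n}+O(\varepsilon_n)$ on $\mathbb T$, and $v_n(e)=O(\varepsilon_n)$.

## 3. Phases and sum rules

### Phases

Parametrize each gap by an interval of $\theta$. Let $\mathcal S$ be the class of Schur functions that extend analytically across the gaps with modulus one. Each $F\in\mathcal S$ is equipped with a *phase* $\psi$, a continuous branch of $\arg F$ on each gap. It is nondecreasing in $\theta$. If $\operatorname{supp}\mu$ has no limit point in $G$, then all $f_n$ lie in $\mathcal S$.

Let $\sigma\in SU(1,1)$ satisfy $\operatorname{Re}\sigma_{22}>|\sigma_{21}|$, as do $\sigma_\alpha$ and all matrices near the identity. Its action on $\mathbb T$ has the increasing lift $\tau_\sigma(\psi)=\psi-2\arg j_\sigma(e^{i\psi})$. We give $\sigma[F]$ the phase $\tau_\sigma(\psi)$, and $zF$ the phase $\theta+\psi$. With $\tau_n=\tau_{\sigma_{\alpha_n}}$, the Schur recursion becomes
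$$\psi_n=\tau_n(\theta+\psi_{n+1}).\tag{4}$$

Let $\Theta_{n,N}(\theta,\psi)$ be the value of $\psi_n$ when $\psi_N=\psi$. It is nondecreasing in both variables and commutes with $\psi\mapsto\psi+2\pi$. Hence
$$|\Theta_{n,N}(\theta,\psi)-\Theta_{n,N}(\theta,0)-\psi|\le2\pi.\tag{5}$$
For an open arc $I\subset G$, let $J_N(I)$ be the increment of $\Theta_{0,N}(\cdot,0)$ over $I$, and let $n_\mu(I)=\#(I\cap\operatorname{supp}\mu)$.

**Lemma 6.** *With an absolute constant $C$,*
$$\sup_NJ_N(I)-C\le2\pi n_\mu(I)\le\liminf_NJ_N(I)+C.$$

*Proof.* If $n_\mu(I)<\infty$, then all $f_n$ are analytic and unimodular on $I$, and the support points in $I$ are the solutions of $zf=1$. The first inequality follows from (5), since the phase of $f_N$ is nondecreasing.

The finitely supported measure with Schur function $T_0\cdots T_{N-1}[1]$ has $J_N(I)/2\pi+O(1)$ atoms in $I$ and converges weakly to $\mu$. This gives the second inequality. ∎

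**Lemma 7.** *Suppose functions $\psi_n$ and $\tilde\psi_n$ on a gap both satisfy (4) with errors at most $\eta$, for $n_0\le n<N$. Suppose each $\psi_n$ is nondecreasing and $\tilde\psi_N=\psi_N$. If $\theta\pm2\eta$ lie in the gap, then for $n_0\le n\le N$,*
$$\psi_n(\theta-2\eta)-2\eta\le\tilde\psi_n(\theta)\le\psi_n(\theta+2\eta)+2\eta .$$

*Proof.* By downward induction,
$$\tilde\psi_n(\theta)\le\tau_n\big(\theta+2\eta+\psi_{n+1}(\theta+2\eta)\big)+\eta\le\psi_n(\theta+2\eta)+2\eta.$$
The lower bound is symmetric. ∎

### Weights

Let $g$ be the Green function of the complement of $E$ with pole at infinity. Let $h_0(z)=\int\frac{\zeta+z}{\zeta-z}\,d\omega_E(\zeta)$, where $\omega_E$ is the equilibrium measure. The following facts are standard.

* $h_0=p/\sqrt R$, where $p=p^*$ is a polynomial with one simple zero in each gap.
* On $E$, $h_0$ is the equilibrium density, and $h_0\asymp d^{-1/2}$.
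* On each gap, $h_0=2i\,\partial_\theta g$, the function $g$ is concave, and $g\asymp d^{1/2}$.
* $\int g\,dm=g(0)=-\log\operatorname{cap}E$.

For a Laurent polynomial $P=P^*$ put $h_P=z^{-\ell}P\sqrt R$. It is real on $E$ and imaginary on $G$. Call $P$ *admissible* if $h_P\asymp d^{1/2}$ on $E$ and if, on each gap, $\operatorname{Im}h_P$ is negative before some point $\theta_*$ and positive after it.

Since $h_p=rh_0$, the polynomial $p$ is admissible. Since its zeros are simple, $p+\eta P$ is admissible for every $P=P^*$ and all small real $\eta$. Thus the admissible Laurent polynomials span $\{P=P^*\}$ over $\mathbb R$.

### Sum rules

Let $h=h_0$, or $h=h_P$ with $P$ admissible. Define
$$Z_h(F)=-\int_E\log(1-|F|^2)\,h\,dm\ge0,\qquad I_h(F)=Z_h(F)+\int_G\psi\,\operatorname{Im}h\,dm ,$$
the latter for $F\in\mathcal S$. We have $w=(1-|f|^2)/|1-zf|^2$, and $\log|1-zf|$ lies in every $L^q$ with $q<\infty$. So (Sz) is equivalent to $Z_{h_0}(f)<\infty$, and the first condition in (1) to $Z_{h_P}(f)<\infty$.

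The functional $Z_h$ is convex, and it is lower semicontinuous in $L^2(m)$ by Fatou's lemma. It is therefore weakly lower semicontinuous, and so lower semicontinuous under locally uniform convergence of Schur functions.

Write $\langle\varphi\rangle$ for the real part of the constant Laurent coefficient of $\varphi$ at $0$. It equals $\operatorname{Re}\int\varphi\,dm$ if $z^K\varphi\in H^1$ for some $K$. On $E$ we have $1-|\sigma[F]|^2=(1-|F|^2)/|j_\sigma(F)|^2$. Together with the formula for $\tau_\sigma$, this gives the *step rule*
$$I_h(\sigma[F])-I_h(F)=2\langle h\log j_\sigma(F)\rangle,\qquad I_h(zF)-I_h(F)=\int_G\theta\,\operatorname{Im}h\,dm.\tag{6}$$
These differences make sense whenever $Z_h(F)<\infty$, because the change of phase is bounded.

For $h=h_0$ the last integral is $\frac1\pi\int_G\theta\,dg=2\log\operatorname{cap}E$. Hence
$$I_{h_0}(T_n[F])-I_{h_0}(F)=2\log(\operatorname{cap}E/\rho_n).\tag{7}$$
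Put
$$W_N=2\sum_{n<N}\log\frac{\operatorname{cap}E}{\rho_n},\qquad Y_N=\frac1\pi\int_Gg\;d_\theta\Theta_{0,N}(\theta,0)\ge0.$$
Sum (7), use (5), and integrate by parts. For $F\in\mathcal S$ this yields
$$Z_{h_0}(T_0\cdots T_{N-1}[F])=Z_{h_0}(F)+Y_N+W_N+O(1),\tag{8}$$
where $O(1)$ depends only on $E$. Finally, apply Lemma 6 to the arcs $\{g>t\}$ in each gap and integrate in $t$. By Fatou's lemma,
$$\text{(Bl)}\iff\sup_NY_N<\infty.\tag{9}$$

### First variation at the torus

**Lemma 8.** *Let $x=(A,B)\in\mathcal T$. Let $F=\tilde B/(\tilde A+\sqrt R)\in\mathcal S$, where $\tilde A=\tilde A^*$ and $\tilde B$ are Laurent polynomials of bounded degree with $\tilde A^2-\tilde B\tilde B^*=R$. Suppose their coefficients are within a small $\varepsilon$ of those of $A,B$, and the phases of $F$ and $f_x$ differ by $O(\varepsilon)$. Then, uniformly in $x$,*
$$I_{h_P}(F)-I_{h_P}(f_x)=\langle z^{-\ell}PB^*(F-f_x)\rangle+O(\varepsilon^2),\tag{10}$$
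$$I_{h_0}(F)-I_{h_0}(f_x)=\sum_{e\in\partial E}c_es_e\,|A(e)|\operatorname{Im}\big(\overline{f_x(e)}F(e)\big)+O(\varepsilon^2).\tag{11}$$
*Here $e=e^{i\theta_e}$, $c_e=|p(e)|/(2|r'(\theta_e)|)>0$ and $s_e=-\operatorname{sign}r'(\theta_e)$.*

*Proof.* Let $\delta=F-f_x$. By Lemma 5(a), $\delta=O(\varepsilon)$ in the Hölder space $C^{1/2}(\mathbb T)$. We claim that on all of $\mathbb T\setminus\partial E$ the integrand of $I_h(F)-I_h(f_x)$ equals
$$\operatorname{Re}\frac{B^*\delta h}{\sqrt R}+\frac{|\delta|^2}2\,\frac{Ah}{\sqrt R}+O(\varepsilon^2|h|).\tag{12}$$

On $E$, formula (2) holds for $F$ with $\tilde A$ in place of $A$. So $(1-|F|^2)/(1-|f_x|^2)=1+O(\varepsilon)$ uniformly, and
$$-\log\frac{1-|F|^2}{1-|f_x|^2}=\frac{2\operatorname{Re}(\overline{f_x}\delta)+|\delta|^2}{1-|f_x|^2}+O(\varepsilon^2).$$
Now (12) follows from
$$\frac{2\overline{f_x}}{1-|f_x|^2}=\frac{B^*}{\sqrt R},\qquad\frac2{1-|f_x|^2}=1+\frac A{\sqrt R}.$$

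On $G$, the identity $B^*f_x=A-\sqrt R$ gives
$$\frac{B^*\delta h}{\sqrt R}=\frac{\delta}{f_x}\Big(\frac{Ah}{\sqrt R}-h\Big).$$
Here $Ah/\sqrt R$ is real and $h$ is imaginary. Also $\operatorname{Re}(\delta/f_x)=-|\delta|^2/2$, and $\operatorname{Im}(\delta/f_x)$ is the phase difference up to $O(\varepsilon^2)$. This proves (12) on $G$.

The function $Ah/\sqrt R$ is rational, and its only possible poles on $\mathbb T$ are simple poles at $\partial E$. Since $|\delta|^2=O(\varepsilon^2)$ in $C^{1/2}$, the principal value integral of the second term of (12) is $O(\varepsilon^2)$. This proves (10).

For $h=h_0$, the function $B^*\delta p/R$ is analytic in the disk and vanishes at $0$. By the Plemelj formula its principal value integral is
$$\frac12\sum_e\frac{B^*(e)\delta(e)p(e)}{eR'(e)}.$$
We have $B^*(e)=A(e)/f_x(e)$ and $eR'(e)=-ie^\ell r'(\theta_e)$. Also $e^{-\ell}A(e)p(e)>0$, because $Ap/R>0$ inside $E$. Taking real parts gives (11). ∎

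## 4. Proof of Theorem 3

### Shadowing implies (1)

Let $h=h_p$. By (3), we can choose phases $\psi_n$ of $f_{x_n}$, successively in $n$, that satisfy (4) with errors $O(\varepsilon_n)$. Put $f^{(N)}=T_0\cdots T_{N-1}[f_{x_N}]$, with the induced phase $\psi^{(N)}$. Then $f^{(N)}\to f$ locally uniformly. By Lemma 7, with $\eta$ small and $n_0$ large, $\psi^{(N)}(\theta_*)$ is bounded in $N$ in each gap.

Let $N$ be large and $n=N-\ell-1$. Let $F_0$ and $F_1$ be the $n$-th Schur iterates of $f^{(N)}$ and $f^{(N+1)}$. They agree modulo $z^{\ell+1}$, and $h$ has a pole of order $\ell$ at $0$. So (6) gives
$$I_h(f^{(N+1)})-I_h(f^{(N)})=I_h(F_1)-I_h(F_0).$$
By (3), Lemma 8 applies to both $F_0$ and $F_1$, with $x=x_n$ and $\varepsilon=O(\varepsilon_n+\dots+\varepsilon_N)$. Their linear terms in (10) coincide. So the difference is $O(\varepsilon_n^2+\dots+\varepsilon_N^2)$, and $I_h(f^{(N)})$ is bounded.

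By admissibility and monotonicity of the phase,
$$I_h(f^{(N)})=Z_h(f^{(N)})+\int_G|\psi^{(N)}(\theta)-\psi^{(N)}(\theta_*)|\,|h|\,dm+O(1).$$
Both terms are nonnegative, so both are bounded. Semicontinuity gives $Z_h(f)<\infty$.

Let $I_\theta$ be the open arc between $\theta_*$ and $\theta$. Then (5), Lemma 6 and Fatou's lemma give $\int_Gn_\mu(I_\theta)|h|\,dm<\infty$. Since $|h|\asymp d^{1/2}$ near $\partial E$, the second condition in (1) follows.

### Condition (1) implies shadowing

The idea is that a functional which is bounded below and has bounded second derivative on a ball of $\ell^2$ must have its gradient in $\ell^2$.

**Step 1: a lower bound.** Let $h=h_P$ with $P$ admissible. By (1), $f\in\mathcal S$ and $I_h(f)$ is finite. Let $\xi=(\xi_n)$ be a sequence in $su(1,1)$ that vanishes for $n\ge N$. Define
$$f^\xi_n=f_n\quad(n\ge N),\qquad f_n^\xi=e^{\xi_n}T_n[f_{n+1}^\xi]\quad(n<N).$$
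If $\sup|\xi_n|$ is small enough, Lemma 7 bounds the phase $\psi^\xi$ of $f_0^\xi$ at each $\theta_*$, independently of $\xi$ and $N$. Since $\psi^\xi$ is nondecreasing,
$$I_h(f_0^\xi)\ge\sum_{\text{gaps}}\psi^\xi(\theta_*)\int_{\text{gap}}\operatorname{Im}h\,dm\ge-C.\tag{13}$$

**Step 2: the gradient is in $\ell^2$.** Let $K$ be the order of the pole of $h$. By (6),
$$I_h(f_0^\xi)-I_h(f)=\sum_n\big(L_n(\xi)-L_n(0)\big),$$
where
$$L_n(\xi)=2\big\langle h\log j_{\exp\xi_n}(T_n[f^\xi_{n+1}])\big\rangle+2\big\langle h\log(1+\overline{\alpha_n}zf_{n+1}^\xi)\big\rangle .$$
This involves only Taylor coefficients of order at most $K$. So $L_n$ depends only on $\xi_n,\dots,\xi_{n+K}$.

The second derivatives of $L_n$ near $0$ are bounded uniformly in $n$. Indeed, the Taylor coefficients of Schur functions are bounded by $1$, each $T_k$ acts on them polynomially with bounded coefficients, and each $e^{\xi_k}$ acts smoothly. Therefore
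$$I_h(f_0^\xi)-I_h(f)=\sum_n\gamma_n(\xi_n)+O(\|\xi\|_2^2)$$
with linear forms $\gamma_n$ that do not depend on $N$. By (13), $\sum\gamma_n(\xi_n)$ is bounded below on the finitely supported elements of a ball in $\ell^2$. Hence $(\gamma_n)\in\ell^2$.

**Step 3: computing the gradient.** The product of all the factors $j$ arising from (6) is
$$(0,1)\,e^{\xi_0}T_0\cdots e^{\xi_{N-1}}T_{N-1}\,(f_N,1)^T.$$
The row $(0,1)T_0\cdots T_{n-1}$ is proportional to $(-k_n,1)$, where
$$k_0=0,\qquad k_{n+1}=z\,\frac{k_n-\overline{\alpha_n}}{1-\alpha_nk_n}.$$
The $k_n$ are Schur functions vanishing at $0$. Logarithmic differentiation gives, for $\Xi\in su(1,1)$,
$$\gamma_n(\Xi)=2\Big\langle h\,\frac{(-k_n,1)\,\Xi\,(f_n,1)^T}{1-k_nf_n}\Big\rangle=-\langle z^{-\ell}P\operatorname{tr}(\Xi\mathbf X_n)\rangle,$$
where
$$\mathbf X_n=\begin{pmatrix}\mathbf A_n&-\mathbf B_n\\ \mathbf C_n&-\mathbf A_n\end{pmatrix}=\frac{\sqrt R}{1-k_nf_n}\begin{pmatrix}1+k_nf_n&-2f_n\\2k_n&-1-k_nf_n\end{pmatrix}.$$
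These matrices are analytic and locally uniformly bounded in the disk. They satisfy $\mathbf A_n^2-\mathbf B_n\mathbf C_n=R$ and $\mathbf C_n(0)=0$.

By linearity, $\langle z^{-\ell}P\operatorname{tr}(\Xi\mathbf X_n)\rangle$ is square summable in $n$ for every $P=P^*$. Take
$$P=cz^{\ell-j}+\bar cz^j,\qquad\Xi=\begin{pmatrix}it&\zeta\\ \bar\zeta&-it\end{pmatrix},\qquad\text{so that}\quad\operatorname{tr}(\Xi\mathbf X_n)=2it\mathbf A_n+\zeta\mathbf C_n-\bar\zeta\mathbf B_n .$$
Denote Taylor coefficients by superscripts, with those of negative order equal to zero. Varying $c$, $t$ and $\zeta$, we obtain for every $j\in\mathbb Z$
$$\mathbf A_n^{(j)}-\overline{\mathbf A_n^{(\ell-j)}}\in\ell^2,\qquad\mathbf B_n^{(j)}-\overline{\mathbf C_n^{(\ell-j)}}\in\ell^2.\tag{14}$$

**Step 4: projecting to the torus.** Truncate $\mathbf A_n$ to degree $\ell$ and average the result with its $*$-reflection. Truncate $\mathbf B_n$ to degree $\ell-1$. This gives a bounded sequence $\hat x_n=(\hat A_n,\hat B_n)$ in $\mathcal L$. By (14) and $\mathbf C_n(0)=0$, each Taylor coefficient of $\mathbf X_n-X_{\hat x_n}$ is square summable in $n$. Hence
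$$\|\hat A_n^2-\hat B_n\hat B_n^*-R\|\in\ell^2 .$$

Every limit point $(A,B)$ of $(\hat x_n)$ satisfies $A^2-BB^*=R$. It also satisfies $\operatorname{Re}(A/\sqrt R)\ge0$ in the disk, because each $\mathbf A_n$ does. So it lies in $\mathcal T$. Lemma 5(d) now provides $x_n\in\mathcal T$ with $|x_n-\hat x_n|\in\ell^2$.

Since $f_n=\mathbf B_n/(\mathbf A_n+\sqrt R)$, each Taylor coefficient of $f_n-f_{x_n}$ is square summable. Because $\sup_{\mathcal T}|\beta_0|<1$, the $k$-th Schur parameter is a Lipschitz function of the first $k+1$ Taylor coefficients near those of $\{f_x:x\in\mathcal T\}$. Hence $(x_n)$ shadows $\alpha$. ∎

## 5. The endpoints

Fix $n_0$. In this section $y$ ranges over finitely supported real sequences on $\mathbb Z$ that vanish for $n\le n_0$. For a bounded real sequence $U$ put
$$H_U[y]=\|\Delta y\|_2^2+\sum_nU_ny_n^2.$$
Let $\nu_U(t)$ be the supremum of the dimensions of subspaces on which $H_U[y]+t\|y\|_2^2$ is negative definite. Put
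$$\mathcal M(U)=\int_0^\infty\nu_U(t)\,t^{-1/2}\,dt.$$

**Lemma 9.** (a) *If $U\in\mathcal D$, then $\mathcal M(U)<\infty$.*

(b) *If $\mathcal M(U)<\infty$, then $H_U[y]\ge-C\|y\|_\infty^2$ for all $y$.*

*Proof.* (a) Hundertmark and Simon [HS] proved that the eigenvalues $E_j\notin[-2,2]$ of $y_{n+1}+y_{n-1}+U_ny_n$ satisfy $\sum(E_j^2-4)^{1/2}\le\|U\|_1$. Thus $\mathcal M(U)\le\|U\|_1$.

If $U=u+\Delta b$ with $u\in\ell^1$ and $b\in\ell^2$, summation by parts gives
$$H_U[y]\ge\tfrac12\|\Delta y\|_2^2-\sum_n\big(|u_n|+Cb_n^2+Cb_{n+1}^2\big)y_n^2 .$$
This reduces the claim to the summable case.

(b) Let $\Lambda=1+\|U\|_\infty$. For $x\in\mathbb R$, let $L(x)\ge1$ be the supremum of all $L$ such that $H_U[y]\ge-\Lambda L^{-2}\|y\|_2^2$ for all $y$ supported in $(x-L,x+L)$. Then $L(x')\ge L(x)-|x-x'|$. If $L\equiv\infty$, then $H_U\ge0$. Otherwise $L$ is finite and 1-Lipschitz.

We first show that $\sum_nL(n)^{-2}<\infty$. For $i=0,1,\dots$ in turn, choose a maximal family of integers $n$ with $2^i\le L(n)<2^{i+1}$ whose intervals $[n-3L(n),n+3L(n)]$ are disjoint from each other and from those chosen earlier. Call the chosen integers $n_j$ and put $L_j=L(n_j)$.

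Each interval $(n_j-2L_j,n_j+2L_j)$ supports a sequence with $H_U[y]<-\Lambda(2L_j)^{-2}\|y\|_2^2$. These supports are at distance at least $2$ from each other, so $\sqrt\Lambda\sum_jL_j^{-1}\le\mathcal M(U)$.

By maximality, the interval of any integer $n$ meets that of some $n_j$ with $L_j<2L(n)$. Then $L_j+|n-n_j|\le11L(n)$. Therefore
$$\sum_nL(n)^{-2}\le C\sum_j\sum_n(L_j+|n-n_j|)^{-2}\le C\sum_jL_j^{-1}<\infty.$$

Next let $\phi(x)=\int_0^xdx'/L(x')$, a bijection of $\mathbb R$. For $k\in\mathbb Z$ let $\chi_k=\cos\pi(\phi-k/2)$ where $|\phi-k/2|<1/2$, and $\chi_k=0$ elsewhere. Then $\sum\chi_k^2=1$.

Let $t_k=\phi^{-1}(k/2)$. Since $|d\log L/d\phi|\le1$, the support of $\chi_k$ lies in $\{|x-t_k|<L(t_k)\}$, and $L\asymp L(t_k)$ there. Also $\sum_k(\chi_k(n+1)-\chi_k(n))^2\le CL(n)^{-2}$. Hence
$$H_U[y]=\sum_kH_U[\chi_ky]-\sum_{n,k}(\chi_k(n+1)-\chi_k(n))^2y_ny_{n+1}\ge-C\|y\|_\infty^2\sum_nL(n)^{-2}.\qquad∎$$

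**Lemma 10.** *Let $(x_n)$ shadow $\alpha$, and put $V(e)=s_ev(e)$.*

(a) *If $V(e)\in\mathcal D$ for all $e\in\partial E$, then* (Bl) *holds.*

(b) *If* (Bl) *holds, then for every $e$ and every finitely supported real sequence $(y_n)_{n\ge0}$,*
$$\sum_nV_n(e)\,y_n^2\ge-C\big(\|y\|_\infty^2+\|\Delta y\|_2^2\big).\tag{15}$$

*Proof.* Fix $e$ and write $s=s_e$, $V=V(e)$ and $r'=r'(\theta_e)$. The points $\theta_e+st$ with small $t>0$ lie in the adjacent gap. We compare the recursion there with a Schrödinger equation.

**Step 1: a frame.** Identify $(\zeta,\bar\zeta)^T$ with $\zeta\in\mathbb C$. Then $SU(1,1)$ acts by real linear maps that preserve $\omega(\zeta,\zeta')=\operatorname{Im}(\bar\zeta\zeta')$. Near $\theta_e$ put
$$M_n(\theta)=z^{-1/2}T_n(z),\qquad\mathcal X_n(\theta)=\pm iz^{-\ell/2}X_{x_n}(z).$$
Choose the sign so that $\pm e^{-\ell/2}p(e)>0$. Then $\pm e^{-\ell/2}A_{x_n}(e)>0$ for all $n$. Symbols without an argument are evaluated at $\theta_e$, and a dot denotes $\partial_\theta$. Note that
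$$M_n(\theta_e+st)\zeta=M_n(e^{ist/2}\zeta),\qquad\mathcal X_n(\theta)^2=-r(\theta)I.$$

Let $u_n^2=\pm e^{-\ell/2}B_{x_n}(e)$, with the same sign. Then
$$|u_n|^2=|A_{x_n}(e)|\asymp1,\qquad u_n/\overline{u_n}=f_{x_n}(e),\qquad\mathcal X_n\zeta=-2\omega(u_n,\zeta)\,u_n .$$
By (3),
$$\mathcal X_n(\theta)M_n(\theta)=M_n(\theta)\mathcal X_{n+1}(\theta)+O(\varepsilon_n)\quad\text{in }C^1.\tag{16}$$
At $\theta_e$ this gives $(M_nu_{n+1})^2=u_n^2+O(\varepsilon_n)$. Choose the square roots $u_n$ successively so that $M_nu_{n+1}=u_n+O(\varepsilon_n)$. Since $M_nu_{n+1}/\overline{M_nu_{n+1}}=T_n[f_{x_{n+1}}](e)$, we have
$$\omega(u_n,M_nu_{n+1})=\tfrac12v_n(e)+O(\varepsilon_n^2).$$

Differentiate $\mathcal X_n(\theta)^2=-r(\theta)I$ and apply the result to $u_n$. This gives $\omega(u_n,\dot{\mathcal X}_nu_n)=r'/2$. So the bounded vectors $q_n=-2\dot{\mathcal X}_nu_n/|r'|$ satisfy $\omega(u_n,q_n)=s$.

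Now differentiate (16) and apply it to $u_{n+1}$. Using $\mathcal X_{n+1}u_{n+1}=0$ and $\mathcal X_{n+1}(iu_{n+1}/2)=-|u_{n+1}|^2u_{n+1}$, we get
$$M_nq_{n+1}=q_n+\frac{2|u_{n+1}|^2}{|r'|}\,u_n+O(\varepsilon_n).$$

Write $\zeta_n=y_nu_n+y_n'q_n$. The recursion $\zeta_n=M_n(\theta_e+st)\zeta_{n+1}$ becomes
$$\begin{pmatrix}y_n\\y_n'\end{pmatrix}=\begin{pmatrix}a_n&b_n\\c_n&d_n\end{pmatrix}\begin{pmatrix}y_{n+1}\\y_{n+1}'\end{pmatrix},\qquad a_nd_n-b_nc_n=1,\tag{17}$$
where
$$a_n,d_n=1+O(\varepsilon_n+t),\qquad b_n=\frac{2|u_{n+1}|^2}{|r'|}+O(\varepsilon_n+t),$$
$$c_n=\tfrac12\big(V_n+t|u_{n+1}|^2\big)+O(\varepsilon_n^2+t^2).$$

**Step 2: a quadratic form.** Let $0<t\le t_0$ and $n\ge n_0$, with $t_0$ small and $n_0$ large. Then $b_n\asymp1$. Eliminating $y'$ from (17) gives the three-term recurrence associated with the form
$$Q_t[y]=\sum_{n\ge n_0}\frac{d_ny_n^2-2y_ny_{n+1}+a_ny_{n+1}^2}{b_n}=\sum_{n\ge n_0}\Big[\frac{a_n}{b_n}\Big(y_{n+1}-\frac{y_n}{a_n}\Big)^2+\frac{c_n}{a_n}y_n^2\Big].$$
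We have
$$y_{n+1}-y_n/a_n=(\Delta y)_n+O(\varepsilon_n+t)y_n,\qquad c_n/a_n=c_n+O(\varepsilon_n^2+t^2).$$
So, for suitable constants $c,C>0$,
$$c\big(H_{U^-}[y]+t\|y\|_2^2\big)\le Q_t[y]\le C\big(H_{U^+}[y]+t\|y\|_2^2\big),$$
where $U^-_n=(V_n/2-C\varepsilon_n^2)/c$ and $U_n^+=(V_n/2+C\varepsilon_n^2)/C$. Increase $n_0$ so that $Q_{t_0}\ge0$.

Let $\nu_N(t)$ be the number of negative eigenvalues of $Q_t$ on sequences supported in $(n_0,N)$, and let $\nu(t)=\lim_N\nu_N(t)$. Then
$$\nu_{U^+}(t)\le\nu(t)\le\nu_{U^-}(t),\qquad\nu(t_0)=0.\tag{18}$$

**Step 3: counting.** Take the solution with $\zeta_N=1$. Then $2\arg\zeta_{n_0}=\Theta_{n_0,N}(\theta_e+st,0)$ modulo $2\pi$. Write $(y_n,y'_n)$ as a positive multiple of $(\sin\vartheta_n,\cos\vartheta_n)$, with $|\vartheta_n-\vartheta_{n+1}|<\pi$. This can be done continuously in $t$, because the matrix in (17) has no negative eigenvalue. The angle $\vartheta_N$ does not depend on $t$.

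Since $b_n>0$, the difference $\lfloor\vartheta_n/\pi\rfloor-\lfloor\vartheta_{n+1}/\pi\rfloor$ equals $1$ at a node of $y$ and $0$ otherwise. Sturm's oscillation and separation theorems therefore give
$$\vartheta_{n_0}(t)-\vartheta_N=\pi\nu_N(t)+O(1).$$

A fixed linear change of coordinates alters the absolute increment of a polar angle by at most $\pi$. Let $I_t$ be the open arc between $\theta_e+st$ and $\theta_e+st_0$. Using (5) for the first $n_0$ steps, we obtain $J_N(I_t)=2\pi\nu_N(t)+O(1)$, uniformly in $N$ and $t$. By Lemma 6,
$$n_\mu(I_t)=\nu(t)+O(1).$$

By Theorem 3, $\operatorname{supp}\mu$ has no limit point in $G$. Hence (Bl) holds if and only if $\int_0^{t_0}\nu(t)t^{-1/2}dt<\infty$ at every endpoint.

Part (a) now follows from (18) and Lemma 9(a). If (Bl) holds, then (18) gives $\mathcal M(U^+)<\infty$, and Lemma 9(b) gives (15) for sequences vanishing for $n\le n_0$. Restoring those finitely many entries costs at most $C\|y\|_\infty^2$. ∎

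## 6. Proof of Theorem 2 and Corollary 4

Every measure in $\mathrm{Sz}(E)$ satisfies (1), so by Theorem 3 it has a shadowing sequence. Fix any shadowing sequence $(x_n)$. We must show that $\mu\in\mathrm{Sz}(E)$ if and only if all $V(e)$ lie in $\mathcal D$.

The value of $I_{h_0}$ does not depend on the choice of phase, since $\int dg=0$ over each gap. It is bounded on $\{f_x:x\in\mathcal T\}$ by Lemma 5(a). Apply (7) to $f_{x_{n+1}}$, and (11) to $F=T_n[f_{x_{n+1}}]$ and $x=x_n$. For large $n$ this gives
$$2\log\frac{\operatorname{cap}E}{\rho_n}=I_{h_0}(f_{x_n})-I_{h_0}(f_{x_{n+1}})+\sum_ec_eV_n(e)+O(\varepsilon_n^2).$$
Summing over $n$,
$$W_N=\sum_ec_e\sum_{n<N}V_n(e)+O(1),\qquad c_e>0.\tag{19}$$

**Sufficiency.** Suppose all $V(e)\in\mathcal D$. Lemma 10(a) gives (Bl), so $Y_N$ is bounded by (9). Sequences in $\mathcal D$ have bounded partial sums, so $W_N$ is bounded by (19). Applying (8) with $F=f_{x_N}$ shows that $Z_{h_0}(f^{(N)})$ is bounded. Semicontinuity gives (Sz).

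**Necessity.** Suppose $\mu\in\mathrm{Sz}(E)$. Applying (8) with $F=f_N$ gives $W_N\le Z_{h_0}(f)+C$.

By (15) with $y=\mathbf 1_{[0,N)}$, the partial sums of each $V(e)$ are bounded below. Since every $c_e$ is positive, (19) shows that they are also bounded above.

Let $\phi$ be real and finitely supported, with $\|\phi\|_\infty+\|\Delta\phi\|_2\le\frac12$. Choose $N$ beyond its support and put $y=(\mathbf 1_{[0,N)}\pm\phi)^{1/2}$. Then $\|y\|_\infty+\|\Delta y\|_2$ is bounded by an absolute constant, and (15) yields
$$\pm\sum_nV_n(e)\phi_n\ge-C-\sum_{n<N}V_n(e)\ge-C'.$$
By homogeneity,
$$\Big|\sum_nV_n(e)\phi_n\Big|\le2C'\big(\|\phi\|_\infty+\|\Delta\phi\|_2\big)$$
for all finitely supported $\phi$.

Embed these sequences in $c_0\oplus\ell^2$ by $\phi\mapsto(\phi,\Delta\phi)$. The Hahn–Banach theorem gives $u\in\ell^1$ and $b\in\ell^2$ with
$$\sum_nV_n(e)\phi_n=\sum_nu_n\phi_n+\sum_nb_n(\Delta\phi)_n.$$
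Thus $V_n(e)=u_n+b_{n-1}-b_n$, with $b_{-1}=0$, and $V(e)\in\mathcal D$. ∎

For Corollary 4 take $x_n=S^nx$. This sequence shadows $\alpha$, and $\varepsilon_n=|\alpha_n-\beta_n(x)|$ is summable. Hence $v(e)\in\ell^1\subset\mathcal D$. ∎

## 7. Proof of Theorem 1

(a) For $E_a$ take $R=-(1-z)^2-4a^2z$ and $\sqrt R(0)=i$. Then $\mathcal T$ consists of the pairs $A=i(1-z)$, $B=2i\beta$ with $|\beta|=a$. The function $f_x$ solves $\bar\beta zf^2+(1-z)f=\beta$, so all its Schur parameters equal $\beta$. At the endpoints $e_\pm=e^{\pm i\theta_a}$,
$$|A(e_\pm)|=2a,\qquad e_\pm f_x(e_\pm)=\zeta_\pm\,\beta/a,\qquad\zeta_\pm=-a\pm i\sqrt{1-a^2}.$$

Put $t_n=|\alpha_n|-a$ and $\phi_n=\arg(\alpha_{n+1}\overline{\alpha_n})$. A shadowing sequence exists if and only if $t,\phi\in\ell^2$. In that case we may take $\beta_0(x_n)=a\alpha_n/|\alpha_n|$ for large $n$. Taylor's formula gives
$$v_n(e_\pm)=2a\operatorname{Im}\frac{\sigma_{a+t_n}[e^{i\phi_n}\zeta_\pm]}{\sigma_a[\zeta_\pm]}=2a\Big(\phi_n\mp\frac{2t_n}{\sqrt{1-a^2}}\Big)+O(t_n^2+\phi_n^2).$$
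Since $\ell^1\subset\mathcal D\subset\ell^2$, Theorem 2 shows that $\mu\in\mathrm{Sz}(E_a)$ if and only if $t,\phi\in\mathcal D$.

(b) For large $n$, $\phi_n$ is the difference of the square summable sequence $\arg(\alpha_n\bar\beta)$, so $\phi\in\mathcal D$. Also $t_n-a^{-1}\operatorname{Re}\bar\beta(\alpha_n-\beta)$ is summable. By (a), it remains to show that (Sz) implies (Bl).

By Theorem 3, $f\in\mathcal S$. The series $\sum t_n$ and $\sum t_n^2$ converge and $\operatorname{cap}E_a=\sqrt{1-a^2}$, so $W_N$ is bounded. Then (8) gives $Y_N\le Z_{h_0}(f)+C$, and (Bl) follows from (9). ∎
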